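\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{lemma}{Lemma}
\newtheorem*{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newtheorem*{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Qb}{\bar{\mathbb Q}}
\newcommand{\PP}{\mathbb P}
\newcommand{\q}{\mathfrak q}
\newcommand{\an}{^{\mathrm{an}}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\spe}{sp}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}

\title{Galois invariant torsion in the Chow group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Smooth projective fourfolds over $\Q$ are constructed whose geometric Chow groups
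contain infinitely many Galois invariant torsion classes. Only finitely many of the
classes constructed descend to any given number field.
\end{abstract}

\maketitle

Let $V$ be a smooth, projective, geometrically connected variety of dimension $d$ over
a number field $k\subset\Qb$. Write $\bar V=V\times_k\Qb$ and $G_k=\Gal(\Qb/k)$. Base
change gives a homomorphism of Chow groups,
\begin{equation}\label{descent}
CH^r(V)\longrightarrow CH^r(\bar V)^{G_k},
\end{equation}
with torsion kernel and cokernel. For $r=1$ both groups are finitely generated, by the
theorems of Mordell--Weil and N\'eron--Severi. The Bass conjecture predicts that the left
hand group is always finitely generated. The right hand group is the one to which
geometric methods apply. Its torsion subgroup is finite when $r\in\{1,2,d\}$, and these
are also the codimensions in which specialization is injective on torsion prime to the
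residue characteristic. Schoen \cite{Sch3} showed, over fields containing a transcendental
parameter, that injectivity fails for $2<r<d$. This removes a method of proving
finiteness, but leaves open whether finiteness holds.

We show that it does not. For every $n\ge2$ and all $2<r<d$ there is a variety over $\Q$
for which the target of \eqref{descent} has infinitely many elements of order $n$ and the
cokernel of \eqref{descent} is infinite. Thus the Mordell--Weil theorem does not extend
to Galois invariant cycle classes, even modulo algebraic equivalence. In fact any finite
Galois module occurs with infinite multiplicity in $CH^3$ of a suitable fourfold.

Over an algebraically closed field it is known that $CH^2/n$ can be infinite
\cite{Sch2}, \cite{To}, \cite{Sc}. The same holds for the $n$-torsion in $CH^3$
\cite{Sch1}, \cite{To} and in the Griffiths group \cite{Schr}, \cite{Al}; these torsion
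examples involve transcendental parameters. None of this work produces infinitely many
classes fixed by a single open subgroup of the Galois group. The map \eqref{descent} can
fail to be surjective for $r=2$ even over a finite field \cite{Pi} (see also \cite{Kw}),
but the cokernel in that example is finite. We know of no earlier example over a finitely
generated field in which the target of \eqref{descent} is not finitely generated.

Our classes are distinguished by their ramification at primes of good reduction. We begin
with the invariant which measures this. It adapts the method of Bloch and Esnault
\cite{BE}, who combined the Galois action with a bound on coniveau to detect cycles
modulo $n$.

\subsection*{Construction of the residue homomorphism}
Fix $n\ge2$ and a primitive $n$-th root of unity $\zeta$, which identifies $\mu_n$ with
$\Z/n$. Here and in the proof of the Theorem, cycles, closed subsets and cohomology are
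taken over $\Qb$, and the bar is omitted. For a projective variety $T$ and a closed subset
$W$, let $H^i(T,W)=H^i_c(T-W,\Z/n)$ and let $H_i(T,W)$ be its $\Z/n$-dual. A one-cycle $Z$
on $W$ has a class $[Z]\in H_2(W)$, which depends only on its image in $CH_1(W)/n$. Call
$W$ {\it small} if $\dim W\le2$, and set
$$A(T)=\ker\bigl(CH_1(T)/n\to H_2(T)\bigr),\qquad
\bar H_3(T)=H_3(T)\Big/\sum_{W\text{ small}}\operatorname{im}H_3(W).$$

Suppose that $T$ is smooth and defined over $k$. Let $\q$ be a place of $\Qb$ at which $T$
has good reduction $\tilde T$, and whose residue characteristic is prime to $n$ and
unramified in $k$. Let $\sigma$ belong to the inertia group of $\q$. Write $\tilde W$ for
the special fiber of the closure of $W$ over the valuation ring of $\q$. Proper base change
gives specialization maps
$$\spe:H_i(T,W)\to H_i(\tilde T,\tilde W),\qquad \spe:H_i(W)\to H_i(\tilde W).$$
They are compatible with long exact sequences, cycle classes and morphisms of models, and
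$\spe\circ\,\sigma=\spe$ if $W$ is stable under $\sigma$. By smooth base change
$\spe:H_3(T)\to H_3(\tilde T)$ is an isomorphism, so $\sigma$ acts trivially on $H_3(T)$.

Let $z\in A(T)^\sigma$ be represented by a cycle $Z$. Choose a small, $\sigma$-stable $W$
containing $Z$ and so large that $\sigma[Z]=[Z]$ in $H_2(W)$. Choose $\Gamma\in H_3(T,W)$
with boundary $[Z]$. Then $\sigma\Gamma-\Gamma$ comes from an element of $H_3(T)$. The
image of this element in $\bar H_3(T)$ does not depend on $\Gamma$, because $\sigma$ acts
trivially on $H_3(T)$. Enlarging $W$ shows that it does not depend on $W$ or $Z$. We obtain
the {\it residue homomorphism}
$$\rho_\sigma:A(T)^\sigma\longrightarrow\bar H_3(T).$$
It commutes with push-forward by morphisms which commute with $\sigma$.

\begin{lemma}\label{unram}
If $z\in A(T)$ is represented by a cycle which is fixed by $\sigma$, then $\rho_\sigma(z)=0$.
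\end{lemma}

\begin{proof}
Let $W$ be the support of the cycle. Then $\sigma\Gamma-\Gamma$ specializes to zero in
$H_3(\tilde T,\tilde W)$. Since $\tilde W$ is a curve, $H_3(T)\simeq H_3(\tilde T)$ injects
into this group.
\end{proof}

Linear forms on $\bar H_3(T)$ will come from a prime $p$ of bad reduction. Fix
$\Qb\subset\mathbb C_p$, and let $T\an$ be the topological space underlying the Berkovich
analytification of $T_{\mathbb C_p}$. Passing from the ordinary to the \'etale topology and
applying the comparison theorem \cite[\S7.1]{Be2} gives maps
$$H^i(T\an,W\an;\Z/n)\longrightarrow H^i(T,W),$$
compatible with pull-backs, products and coboundaries. Call the classes in the image
{\it topological}. For example, a $\Z/n$-torsor which splits over the members of an open
cover of $T\an$ has a topological class. The compact space $W\an$ has topological dimension
at most $\dim W$ \cite[\S1.2]{Be2}. Hence a topological class in $H^i(T)$ vanishes on every
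closed subset of dimension less than $i$. In particular, {\it a topological class in
$H^3(T)$ defines a linear form on $\bar H_3(T)$.} The use of $p$-adic degeneration to bound
coniveau is modeled on Gabber's argument for products of Tate curves \cite[Appendix]{Co}.

\subsection*{A finiteness result}
The following known fact shows that the range $2<r<d$ cannot be enlarged.

\begin{proposition}
If $r\in\{1,2,d\}$, then the torsion subgroup of $CH^r(\bar V)^{G_k}$ is finite.
\end{proposition}

\begin{proof}
For these $r$ and each prime $l$, Bloch's map embeds the $l$-primary torsion of
$CH^r(\bar V)$ equivariantly in $H^{2r-1}(\bar V,\Q_l/\Z_l(r))$ \cite{Bl}, \cite{Ro},
\cite{CSS}. The quotient of this group by its divisible part is the $l$-primary torsion of
$H^{2r}(V(\mathbb C),\Z)$. Fix a place of good reduction. By Deligne's theorem, the
determinant of $\mathrm{Frob}-1$ on $H^{2r-1}(\bar V,\Q_l(r))$ is a non-zero rational number,
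the same for all $l$ other than the residue characteristic. So for these $l$ the invariants
in the divisible part are finite, and almost all are zero. A second place deals with the
remaining prime.
\end{proof}

\subsection*{The main result}

\begin{theorem}
Let $B$ be a finite $G_\Q$-module annihilated by $n$. There is a smooth, projective,
geometrically connected fourfold $V$ over $\Q$, a product of two surfaces, and a
$G_\Q$-submodule
$$\mathcal B\subset CH^3(\bar V)[n],\qquad \mathcal B\simeq\bigoplus_{i=1}^\infty B,$$
with the following properties.

(i) The classes in $\mathcal B$ are homologically trivial, and $\mathcal B$ injects into the
Griffiths group.

(ii) No non-zero class in $\mathcal B$ is algebraically equivalent to a cycle defined over
$\Q$. For each number field $L$, only finitely many are algebraically equivalent to a cycle
defined over $L$.
\end{theorem}

Take $B=\Z/n$ with trivial action and apply the projective bundle formula to
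$V\times\PP^{d-4}$. This gives:

\begin{corollary}
For $n\ge2$ and $2<r<d$ there is a $d$-dimensional variety over $\Q$ for which both the
target and the cokernel of \eqref{descent} contain $\bigoplus_{i=1}^\infty\Z/n$.
\end{corollary}

\noindent{\it Proof of the Theorem.}
The fourfold will be $S\times Y$. Here $S$ is a cyclic base change of a rational elliptic
surface, and $Y$ is a genus one fibration having an elliptic curve $F$ as a multiple fiber
in two places. We first construct classes on $S\times F$ which are Galois invariant modulo
$n$, and show that their residues are non-zero at infinitely many primes. The difference of
the two embeddings of $F$ in $Y$ is a correspondence annihilated by $n$. It turns classes
which are invariant modulo $n$ into invariant torsion classes, and it preserves the
non-vanishing of the residues.

\step{The elliptic surface.}
Consider the Hesse pencil,
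\begin{equation}\label{hesse}
E_t:\quad x^3+y^3+z^3=3t\,xyz,\qquad j(E_t)=27\,t^3(t^3+8)^3/(t^3-1)^3,
\end{equation}
with origin $(1:-1:0)$. Its total space $R$ is the blow up of $\PP^2$ at the nine base
points. These points form the $3$-torsion subgroup of each smooth fiber. Over
$\Z[1/3,\mu_3]$ the smooth fibers make up the universal elliptic curve with level three
structure.

Fix a prime $p\nmid3n$, and put $t_0=1/p$ and $E=E_{t_0}$. Since $|j(E)|_p>1$, the curve $E$
has no complex multiplication, and over $\mathbb C_p$ it is a Tate curve
$\mathbb G_m/\varpi^\Z$. Let $P\in E[n]$ be the class of an $n$-th root of $\varpi$. Put
$F=E/\langle P\rangle$, and let $\psi:F\to E$ be the dual of the quotient map. It is cyclic
of degree $n$ and is induced by the $n$-th power map of $\mathbb G_m$.

The spaces $E\an$ and $F\an$ retract onto circles, their skeleta \cite[Ch.~4]{Be1}. The
torsor $E\to F$ is connected and splits locally on $F\an$. Its class $a_F$ therefore has
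order $n$ and generates the group of topological classes in $H^1(F)$. The isogeny $\psi$
induces a homeomorphism of skeleta. So if $a_E$ generates the group of topological classes
in $H^1(E)$, then
\begin{equation}\label{psi}
\psi^*a_E\in(\Z/n)^*\,a_F .
\end{equation}

Let $k$ be a finite Galois extension of $\Q$ such that $G_k$ acts trivially on $B$, on
$\mu_{3n}$ and on $E[3n]$. Then $F$, $\psi$ and the points of $F[3]$ are defined over $k$.

Let $S$ be the minimal resolution of the pull-back of $R$ by
$$t=t_0+s^n .$$
It is defined over $\Q$. It is simply connected, being an elliptic surface over $\PP^1$ with
a section and a singular fiber. Regard $E$ as the fiber $s=0$. Let $\pi:S\to R$ be the
projection and $g$ the automorphism $s\mapsto\zeta s$. Set
$$N=\sum_{i=0}^{n-1}g^i,\qquad D=\sum_{i=0}^{n-1}i\,g^i .$$
Then $(g-1)D=n-N$, so that
\begin{equation}\label{kol}
(g^e-1)D\equiv-eN\pmod n .
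\end{equation}

\begin{lemma}\label{beta}
There is a topological class $\beta\in H^2(S,E)$ with $N\beta=\delta a_E$, where
$\delta:H^1(E)\to H^2(S,E)$ is the coboundary and $a_E$ generates the topological classes
in $H^1(E)$.
\end{lemma}

\begin{proof}
Let $U\subset S\an$ be the open set $1<|t|\le\infty$. It contains $E\an$, on which $|t|=p$.
By \eqref{hesse} the three numbers $|x|,|y|,|z|$ are nowhere all equal on $U$. Thus
$(|x|:|y|:|z|)$ is a $g$-invariant map from $U$ to a $2$-simplex with its barycenter
removed. This defines a $g$-invariant class $a\in H^1(U,\Z)$. The reduction of $E$ modulo $p$
is the triangle $xyz=0$, and its skeleton maps homeomorphically onto the loop
$\max(|x|,|y|,|z|)^3=p\,|xyz|$. This loop winds once around the barycenter, so $a$ restricts
to a generator of $H^1(E\an,\Z)$.

On the annulus $1<|t|<p$ the function $t-t_0=-t_0(1-t/t_0)$ has an analytic $n$-th root,
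because $p\nmid n$. The part of $U$ over the annulus is therefore a disjoint union of open
sets $U_0,\dots,U_{n-1}$, permuted cyclically by $g$. Choose a continuous function
$h:U\to[0,1]$ of $|t|$ alone, equal to $0$ for $|t|$ near $1$ and to $1$ for $|t|$ in a
neighborhood of $[p,\infty]$. Define $h_0:U\to\mathbb R/\Z$ to be $h\bmod\Z$ on $U_0$ and
zero elsewhere. It is continuous with compact support in $U-E\an$, so it has a class
$[h_0]\in H^1_c(U-E\an,\Z)$.

Now $N[h_0]=[h\bmod\Z]=\pm\delta(1)$, since $h$ is a compactly supported real function on
$U$ which equals $1$ on $E\an$. Hence $N([h_0]\cup a)=\pm\delta(a|_{E\an})$. Let $\beta$ be
the image of $[h_0]\cup a$ under extension by zero.
\end{proof}

Put $X=S\times F$. Let $\bar\beta\in H^2(S)$ be the image of $\beta$. The class
$\bar\beta\times a_F\in H^3(X)$ is topological.

\step{Graphs of isogenies.}
By a {\it pair} $(t,\phi)$ we mean a number $t\in\Qb$ with $t\ne t_0$ and $t^3\ne1$, together
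with an isogeny $\phi:F\to E_t$. There are finitely many pairs of each degree, and $G_k$
permutes them. Consider the divisor
$$Z_\phi=\{(\phi(f),f):f\in F\}-0\times F-E_t\times\phi^*(0)$$
on $E_t\times F$. It represents the pull-back of the Poincar\'e bundle by $1\times\phi$. Its
homology class lies in $H_1(E_t)\otimes H_1(F)$, and its value on a product $a\times a'$ of
classes of degree one is $\int_F\phi^*a\cup a'$. For $s^n=t-t_0$, let $Z_{s,\phi}$ be the
one-cycle on $X$ obtained by placing $Z_\phi$ in the fiber over $s$. Then
$gZ_{s,\phi}=Z_{\zeta s,\phi}$. When the fixed curve has complex multiplication, such cycles
are the generalized Heegner cycles of \cite{BDP}.

\begin{lemma}\label{cycles}
Let $Z=Z_{s,\phi}$.

(i) $Z$ is homologically trivial with integer coefficients. Its class in $CH_1(X)$ is fixed
by translation by any torsion point of $F$.

(ii) $NZ\in n\,CH_1(X)$.

(iii) Let $W$ be small and $g$-stable, and let $\Gamma\in H_3(X,W)$ have boundary $[Z]$. Then
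$N\Gamma$ maps to zero in $H_3(X,W')$ for some small $W'\supset W$.
\end{lemma}

\begin{proof}
(i) The first assertion holds because $S$ is simply connected. Translation by $f$ changes
the divisor class of $Z_\phi$ by $\pm([\phi(f)]-[0])\times F$. If $f$ is a torsion point,
then $[\phi(f)]-[0]$ is a torsion class in $CH_0(S)$. It vanishes by Roitman's theorem
\cite{Ro}, as $S$ has trivial Albanese variety.

(ii) The cycle $NZ$ is the pull-back by $\pi\times1$ of the nullhomologous cycle $Z_\phi$ on
$R\times F$. Since $R$ is a blow up of the plane,
$CH_1(R\times F)=\Z\oplus(\Pic R\otimes\Pic F)$. The nullhomologous classes form the
divisible group $\Pic R\otimes\Pic^0F$.

(iii) By Poincar\'e duality, the direct limit of $H_3(X,W)$ over small $W$ is the Galois
cohomology group $H^3(\Qb(X),\Z/n)$. The same holds for $R\times F$. In the limit $N$ is
corestriction followed by restriction, so it is enough to see that $(\pi\times1)_*\Gamma$
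vanishes in the limit. Its boundary $[Z_\phi]$ vanishes on a sufficiently large small set,
by the proof of (ii). So it eventually comes from $H_3(R\times F)=H_2(R)\otimes H_1(F)$. This
group is supported on a small set, because $H_2(R)$ is generated by classes of curves.
\end{proof}

By \eqref{kol} and Lemma \ref{cycles}, the class $z(t,\phi)\in A(X)$ of $DZ_{s,\phi}$ is
independent of the choice of $s$. Hence $\tau z(t,\phi)=z(\tau t,\tau\phi)$ for $\tau\in G_k$.
For a finite set $\Omega$ of pairs write $z_\Omega=\sum_\Omega z(t,\phi)$. Let
$$M\subset A(X)^{G_k}$$
be the subgroup generated by the $z_\Omega$ with $\Omega$ stable under $G_k$.

\step{Computation of the residues.}
The operator $D$ is Kolyvagin's derivative, and the next lemma plays the role of his formula
for the ramification of derived classes \cite{Ko}, \cite{Ne}.

Call a place $\q$ of $\Qb$ {\it good} if its residue characteristic $q$ avoids a certain
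finite set of primes. This set contains the divisors of $6np$ and the primes ramified in $k$.
It is so large that $E$, $F$, $\psi$, $S$, $g$ and the fibration $S\to\PP^1$ have good
reduction outside it, the smooth fibers being still given by \eqref{hesse}. We shall enlarge
it twice more. For good $\q$ let $\ord$ be the valuation with $\ord(q)=1$. Choose $\sigma$ in
the inertia group with $\sigma(q^{1/n})=\zeta q^{1/n}$, and define
$$\res_\q:A(X)^\sigma\to\Z/n,\qquad
\res_\q(z)=\langle\bar\beta\times a_F,\rho_\sigma(z)\rangle .$$
Identify the cohomology of $E$, $F$ and $(X,E\times F)$ with that of their reductions. Put
$$\Lambda=\Hom(\tilde F,\tilde E),\qquad b:\Lambda\to\Z/n,\quad
b(\lambda)=\int_F\lambda^*a_E\cup a_F .$$
The map $b$ is additive. Also $b(\psi)=0$, since a topological class of degree two on a curve
vanishes. Say that a pair $(t,\phi)$ {\it lifts} $\lambda\in\Lambda$ if $\ord(t-t_0)>0$ and
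$\phi$ reduces to $\lambda$.

\begin{lemma}\label{formula}
Let $\Omega$ be a finite $G_k$-stable set of pairs, and let $\Omega_\lambda\subset\Omega$
consist of those which lift $\lambda$. Then
$\mu_\Omega(\lambda)=\sum_{\Omega_\lambda}\ord(t-t_0)$ is an integer, and
$$\res_\q(z_\Omega)=\pm\sum_{\lambda\in\Lambda}\mu_\Omega(\lambda)\,b(\lambda).$$
\end{lemma}

\begin{proof}
For any pair, $j(E_t)$ is integral at $\q$, since $E_t$ is isogenous to $F$. By \eqref{hesse},
$t$ is integral. Thus $\Omega$ is the disjoint union of the sets $\Omega_\lambda$ and of the
set $\Omega'$ on which $t-t_0$ is a unit. Each of these sets is stable under inertia and may
be treated separately.

For the pairs in $\Omega'$ choose the roots $s$ so that the reduction of $s$ depends only on
the reduction of $t$. The $n$ roots of $t-t_0$ have distinct reductions, so $\sigma$ permutes
the chosen $(s,\phi)$. Lemma \ref{unram} gives $\res_\q(z_{\Omega'})=0$.

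For $\omega=(t,\phi)\in\Omega_\lambda$ choose any root $s_\omega$ and put
$Z_\omega=Z_{s_\omega,\phi}$. Write $\sigma s_\omega=\zeta^{e_\omega}s_{\sigma\omega}$, so that
$\sigma Z_\omega=g^{e_\omega}Z_{\sigma\omega}$. The product $\prod s_\omega$ is an $n$-th root
of $\prod(t-t_0)$, which is fixed by inertia. It follows that $\mu_\Omega(\lambda)$ is an
integer and that
\begin{equation}\label{tame}
\sum_\omega e_\omega\equiv\mu_\Omega(\lambda)\pmod n .
\end{equation}
Let $W$ be the union of the fibers of $X$ over all the points $\zeta^is_\omega$. Choose
$\Gamma_\omega\in H_3(X,W)$ with boundary $[Z_\omega]$. Comparing boundaries, we find
$\theta\in H_3(X)$ such that
\begin{equation}\label{theta}
\sum_\omega\sigma\Gamma_\omega=\sum_\omega g^{e_\omega}\Gamma_{\sigma\omega}+\theta
\qquad\text{in }H_3(X,W).
\end{equation}
Put $\Gamma=\sum D\Gamma_\omega$. By \eqref{kol},
$\sigma\Gamma-\Gamma=D\theta-\sum e_\omega N\Gamma_{\sigma\omega}$. Lemma \ref{cycles}(iii)
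now shows that $\rho_\sigma(z_{\Omega_\lambda})$ is the class of $D\theta$.

To evaluate $D\theta$, specialize \eqref{theta}. We have $\tilde W=\tilde E\times\tilde F$ and
$\spe\circ\,\sigma=\spe$. So in $H_3(\tilde X,\tilde E\times\tilde F)$,
$$\theta=\sum_\omega(1-g^{e_\omega})\spe\Gamma_{\sigma\omega},\qquad
D\theta=\sum_\omega e_\omega N\spe\Gamma_{\sigma\omega}.$$
Each $\spe\Gamma_{\sigma\omega}$ has boundary $[Z_\lambda]$. By Lemma \ref{beta},
$$\langle\beta\times a_F,N\spe\Gamma_{\sigma\omega}\rangle
=\langle\delta a_E\times a_F,\spe\Gamma_{\sigma\omega}\rangle
=\pm\langle a_E\times a_F,[Z_\lambda]\rangle=\pm b(\lambda),$$
with a sign independent of $\omega$ and $\lambda$. Now apply \eqref{tame}.
\end{proof}

\step{Non-vanishing of the residues.}
We have no control over the $\q$-adic distance from $E$ to the canonical lift of its
reduction. The next argument is arranged to work whatever that distance may be.

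\begin{lemma}\label{onto}
There are good places $\q$, of infinitely many residue characteristics, for which
$\res_\q:M\to\Z/n$ is surjective.
\end{lemma}

\begin{proof}
Regard $a_F$ as a surjection $F[n]\to\Z/n$. Choose an endomorphism $w$ of $F[n]$ such that
$a_F\circ w$ and $a_F$ form a basis of $H^1(F)$. By Serre's open image theorem \cite{Se}, there
is a multiple $n'$ of $3n$ such that some element of $G_k$ acts on $F[nn']$ by
$f\mapsto f+w(n'f)$. By Chebotarev's theorem, this is the action of Frobenius at good places
$\q$, lying over degree one primes of $k$, for infinitely many $q$. Fix such a place, and let
$\mathrm{Fr}$ be the Frobenius endomorphism of $\tilde F$ over $\mathbb F_q$. Then
$(\mathrm{Fr}-1)/n'$ is an endomorphism of $\tilde F$ which induces $w$ on $F[n]$. By
\eqref{psi}, $b$ takes a unit value on $\psi\circ(\mathrm{Fr}-1)/n'$. The trace of
$\mathrm{Fr}$ is $2$ modulo $3$, hence non-zero. As $q\ge5$, the curve $\tilde F$ is ordinary.
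So $\Lambda$ is a lattice of rank two, with the degree as positive definite quadratic form.

Since $\psi$ is cyclic of degree prime to $q$, it is primitive in $\Lambda$. Let
$\kappa:\Lambda\to\Z$ be a surjection with kernel $\Z\psi$. Then $b$ is a unit multiple of
$\kappa\bmod n$. We claim that there is an integer $m\ge1$ such that
\begin{equation}\label{mult}
\mu(\lambda):=\sum_{(t,\phi)\text{ lifts }\lambda}\ord(t-t_0)=m+\ord\kappa(\lambda)
\qquad\text{for all }\lambda\in\Lambda-\Z\psi .
\end{equation}

We use Serre--Tate theory \cite[Theorem 2.1]{Ka}. The liftings of an ordinary elliptic curve
are classified by bilinear forms $Q$ on the \'etale $q$-adic Tate modules of the curve and its
dual, with values in the principal units. Let $\xi$ and $\xi'$ generate these modules for
$\tilde F$ and for the dual of $\tilde E$. Then $\lambda$ lifts to a homomorphism $F\to E_t$,
necessarily unique, if and only if $Q_{E_t}(\lambda\xi,\xi')=Q_F(\xi,\lambda^\vee\xi')$.
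Put $Q(t)=Q_{E_t}(\psi\xi,\xi')$ and $Q_0=Q(t_0)$. Define $\lambda',\lambda''\in\Z_q$ by
$\lambda\xi=\lambda'\psi\xi$ and $\lambda^\vee\xi'=\lambda''\psi^\vee\xi'$. As $\psi$ lifts at
$t=t_0$, the condition becomes
\begin{equation}\label{st}
Q(t)^{\lambda'}=Q_0^{\lambda''} .
\end{equation}
The numbers $\lambda'$ and $\lambda''$ are the images of $\psi^{-1}\lambda$ under the two
embeddings of the quadratic field $\operatorname{End}(\tilde F)\otimes\Q$ in $\Q_q$. Thus the
additive function $\lambda'-\lambda''$ vanishes on $\psi$ and is a unit on
$\psi\circ\mathrm{Fr}$. Consequently $\ord(\lambda'-\lambda'')=\ord\kappa(\lambda)$.

The Hesse pencil is a universal deformation of $\tilde E$. So $t\mapsto Q(t)$ is an
isomorphism, defined over the Witt vectors of $\bar{\mathbb F}_q$, from the residue disc of
$t_0$ to the disc of principal units. It preserves distances. We have $Q_0\ne1$, since $E$
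has no complex multiplication. Hence $m=\ord(Q_0-1)$ is a positive integer. Write
$\lambda'=q^eu$ with $u$ a unit. The solutions $Q(t)$ of \eqref{st} are the $q^e$ distinct
$q^e$-th roots of $Q_0^{\lambda''/u}$. None equals $Q_0$, and each gives an algebraic $t$,
because $E_t$ is isogenous to $F$. They therefore correspond to the pairs lifting $\lambda$.
Since $q$ is odd,
$$\mu(\lambda)=\ord\bigl(Q_0^{q^e}-Q_0^{\lambda''/u}\bigr)
=\ord\bigl(Q_0^{\lambda'-\lambda''}-1\bigr)=m+\ord(\lambda'-\lambda'').$$
This proves \eqref{mult}.

Exclude the finitely many $q$ above which some pair of degree at most $n$ has
$\ord(t-t_0)>0$. Every $\lambda\notin\Z\psi$ lifts to a pair, so it has degree greater than
$n$. Thus $\psi$ is a shortest non-zero vector of $\Lambda$.

It remains to find, for each prime $l\mid n$, a residue which is non-zero modulo $l$. Put
$$\Lambda_0=\Lambda\ \text{ if }l\nmid m,\qquad
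\Lambda_0=\Z\psi+q\Lambda\ \text{ if }l\mid m .$$
Let $\lambda_0$ be a shortest vector of $\Lambda_0-\Z\psi$. In rank two, vectors which attain
the successive minima form a basis. Hence $\kappa(\lambda_0)$ is $\pm1$ in the first case and
$\pm q$ in the second. By \eqref{mult}, $\mu(\lambda_0)b(\lambda_0)$ is non-zero modulo $l$,
whereas $l\mid\mu(\lambda)$ for every $\lambda\notin\Lambda_0$.

Identify each $E_t[3]$ with the set of base points of the pencil. Let $\Omega$ consist of all
pairs $(t,\phi)$ such that $\phi$ has the same degree as $\lambda_0$ and the same restriction
to $F[3]$. This set is finite and $G_k$-stable. Lemma \ref{formula} gives
$$\res_\q(z_\Omega)\equiv\pm\sum\mu(\lambda)b(\lambda)\pmod l,$$
summed over those $\lambda\in\Lambda_0-\Z\psi$ with $\deg\lambda=\deg\lambda_0$ and
$\lambda\equiv\lambda_0\bmod3\Lambda$. Suppose that $\lambda=\lambda_0+3\lambda_1$ is such a
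vector, with $\lambda_1\ne0$. Then $\lambda_1\in\Lambda_0$, because $q\neq3$, and $\lambda_1$
is shorter than $\lambda_0$ by the triangle inequality. So $\lambda_1\in\Z\psi$. But then
$\lambda_0+\lambda_1\in\Lambda_0-\Z\psi$ lies strictly between $\lambda_0$ and $\lambda$, and
is shorter than $\lambda_0$. This contradiction shows that $\lambda_0$ gives the only term of
the sum.
\end{proof}

\step{A surface with multiple fibers.}
Schreieder \cite{Schr} and Alexandrou \cite{Al} pass from cycles modulo $n$ to torsion cycles
by taking the exterior product with a torsion divisor class on a very general surface. We use
a variant which raises the dimension only by one and works over $\Q$.

Let $G=\Gal(k/\Q)$. Choose $v_1,\dots,v_4\in k$ such that the $4|G|$ numbers $\gamma v_i$,
$\gamma\in G$, are distinct. We also require that the $p$-adic distance
$\epsilon=|v_1-v_2|$ be less than the distance $\epsilon'$ from $v_1$ to the set of all the
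remaining $\gamma v_i$. This is achieved by taking $v_2-v_1$ to be a high power of $p$. In
$k(v)$ put
$$u_1=\frac{v-v_1}{v-v_2},\qquad u=u_1\cdot\frac{v-v_3}{v-v_4}.$$
Let $C$ be the smooth, projective curve given by the equations $w_\gamma^n=\gamma u$ for
$\gamma\in G$. It is a connected Galois cover of the $v$-line with group
$H=\prod_\gamma H_\gamma$, where $H_\gamma=\mu_n$. Define $\chi:H\to E[n]$ by sending
$\gamma\zeta\in H_\gamma$ to $\gamma P$. Let $\tau\in G_\Q$ act semilinearly on the function
field of $C$ by $\tau v=v$ and $\tau w_\gamma=w_{\tau\gamma}$. This gives models of $C$ and $H$
over $\Q$, for which $\chi$ is Galois equivariant.

Let $H$ act on $E$ by translation through $\chi$. The non-trivial stabilizers of points of $C$
are the groups $H_\gamma$, and $\chi$ is injective on each. So the diagonal action on
$E\times C$ is free, and
$$Y=(E\times C)/H$$
is a smooth, projective, geometrically connected surface over $\Q$. Choose points
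$c_1,c_3\in C$ above $v_1,v_3$. Both have stabilizer $H_1$. The curves $E\times c_1$ and
$E\times c_3$ therefore give embeddings $\iota_1,\iota_3:F\to Y$.

\begin{lemma}\label{Y}
(i) The difference of the graphs of $\iota_1$ and $\iota_3$ is annihilated by $n$ in
$CH_1(F\times Y)$.

(ii) There is a topological class $a_Y\in H^1(Y)$ with $\iota_1^*a_Y=\pm a_F$. Its pull-back
by $\iota_3$ is zero, and so are its pull-backs by $\tau\iota_1$ and $\tau\iota_3$ for all
$\tau\in G_\Q-G_k$.
\end{lemma}

\begin{proof}
(i) Put $C_1=C/H_1$ and $Y_1=(E\times C)/H_1$. Let $f:Y_1\to F\times C_1$ and $f':Y_1\to Y$ be
the natural finite, flat maps. Define a bilinear map
$$\Phi:\Pic(F\times F)\times\Pic^0(C_1)\to CH_1(F\times Y),\qquad
\Phi(\xi,c)=(1\times f')_*(1\times f)^*(\xi\times c).$$
The map $f$ has degree $n$ and is totally ramified along $F\times c_1$ and $F\times c_3$, where
we keep the same names for the images of the points in $C_1$. So $n$ times the difference of
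the graphs is $\Phi(\Delta,c_1-c_3)$, with $\Delta$ the diagonal.

An element $\eta\in H$ acts on the second factor of $F\times F$ as translation by a torsion
point, and $\Phi(\eta\xi,\eta c)=\Phi(\xi,c)$. The class $\eta\Delta-\Delta$ is torsion, being
the pull-back of a torsion class under the difference map. As in \cite{Sch3}, we use that the
tensor product of a torsion group with a divisible group is zero. It gives
$\Phi(\eta\Delta-\Delta,\cdot)=0$. Hence $\Phi(\Delta,\cdot)$ is $H$-invariant. But
$\sum_{\eta}\eta c=0$ for all $c\in\Pic^0(C_1)$, because $C_1/H=\PP^1$. So $|H|$ annihilates the
image of $\Phi(\Delta,\cdot)$. This image is divisible, and is therefore zero.

(ii) The divisor of $u_1$ on $Y$ is divisible by $n$. Let $a_Y$ be the class of the \'etale
torsor obtained by extracting an $n$-th root of $u_1$. Over the open set
$\epsilon<|v-v_1|\le\infty$ we have $|u_1-1|<1$, and the torsor splits. On the disc
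$|v-v_1|<\epsilon'$ the functions $u/u_1$ and $\gamma u$, for $\gamma\ne1$, have analytic
$n$-th roots. Let $C^\circ$ be the component through $c_1$ of the inverse image of this disc.
It is the cover of the disc defined by $u_1^{1/n}$, and the part of $Y$ over the disc is
$(E\times C^\circ)/H_1$. There our torsor is $E\times C^\circ\to(E\times C^\circ)/H_1$. This is
the pull-back of $E\to F$ under the projection to $F$, so it splits locally. Thus $a_Y$ is
topological and $\iota_1^*a_Y=\pm a_F$. On the images of the other maps in the statement,
$u_1$ is a non-zero constant.
\end{proof}

\step{The torsion classes.}
Put $V=S\times Y$ and $J=(1\times\iota_1)_*-(1\times\iota_3)_*$. By Lemma \ref{Y}(i), $J$ induces
$$J:CH_1(X)/n\longrightarrow CH^3(V)[n].$$
For $\tau\in G_k$ the point $\tau c_1$ lies in the $H$-orbit of $c_1$. So $\tau\iota_1$ is
$\iota_1$ composed with translation by a torsion point of $F$, and likewise for $\iota_3$. By
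Lemma \ref{cycles}(i), the conjugate of $J$ by $\tau$ agrees with $J$ on all the cycles
$Z_{s,\phi}$. It follows that
$$J(M)\subset CH^3(V)[n]^{G_k}.$$
These classes are homologically trivial, again by Lemma \ref{cycles}(i).

Exclude the primes of bad reduction of $V$ and those ramified in the fields of definition of
$c_1$ and $c_3$. By Lemma \ref{unram}, a given $z\in M$ has $\res_\q(z)=0$ for all but finitely
many $q$. Lemma \ref{onto} therefore allows us to choose inductively good places $\q_i$, of
distinct residue characteristics $q_i$, and classes $z_i\in M$ with
\begin{equation}\label{triangle}
\res_{\q_i}(z_i)=1,\qquad \res_{\q_j}(z_i)=0\quad\text{for }j>i .
\end{equation}
Write $\sigma_j$ for the chosen inertia element at $\q_j$, and $x_i=Jz_i$.

Lift $\gamma\in G$ to $G_\Q$, lifting the identity to the identity. The class $\gamma x_i$ is
the image of $\gamma z_i\in A(S\times\gamma F)^{G_k}$ under
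$(1\times\gamma\iota_1)_*-(1\times\gamma\iota_3)_*$, and both morphisms commute with
$\sigma_j$. The class $\bar\beta\times a_Y\in H^3(V)$ is topological. Lemma \ref{Y}(ii) and the
compatibility of residues with push-forward give
\begin{equation}\label{final}
\langle\bar\beta\times a_Y,\rho_{\sigma_j}(\gamma x_i)\rangle=
\begin{cases}\pm\res_{\q_j}(z_i)&\text{if }\gamma=1,\\ 0&\text{if }\gamma\ne1.\end{cases}
\end{equation}

Consider a finite sum $x=\sum m_{\gamma,i}\,\gamma x_i$, with coefficients in $\Z/n$ not all
zero. Let $j$ be the largest index for which some $m_{\gamma,j}\ne0$, and fix such a $\gamma$.
By \eqref{triangle} and \eqref{final},
$$\langle\bar\beta\times a_Y,\rho_{\sigma_j}(\gamma^{-1}x)\rangle=\pm m_{\gamma,j}\ne0 .$$
Lemma \ref{unram} shows that $x$ is not congruent modulo $n\,CH^3(V)$ to any cycle defined over
a number field in which $q_j$ is unramified. Algebraically trivial classes form a divisible
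group, so $x$ is not algebraically equivalent to such a cycle. In particular it is not
algebraically trivial.

Thus the $x_i$ generate a free $\Z/n[G]$-module of infinite rank which has property (i). It has
property (ii) because no $q_j$ ramifies in $\Q$, and only finitely many ramify in a given
number field. Finally, $B$ embeds in a free $\Z/n[G]$-module of finite rank: dualize a
surjection from such a module onto $\Hom(B,\Z/n)$. This provides $\mathcal B$. \hfill$\square$

\begin{remark}
By \eqref{triangle}, $(CH^2(\bar X)/n)^{G_k}$ is infinite for the threefold $X=S\times F$. So
the weak Mordell--Weil theorem fails for invariant classes modulo $n$ already in codimension
two. The Theorem does not contradict the Bass conjecture, and the method cannot decide it,
since by Lemma \ref{unram} the residues vanish on the image of \eqref{descent}. The proof needs
infinitely many places and says nothing about varieties over finite fields. Our fourfold depends
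on $n$, and we do not know whether the torsion subgroup of $CH^r(\bar V)^{G_k}$ always has
finite exponent.
\end{remark}

\end{document}
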